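\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{con}[equation]{Construction}
\newtheorem{eg}[equation]{Example}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Id}{Id}
\newcommand{\cat}{\mathbf{cat}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\Orb}{\mathbf{Orb}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}

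\title{Categories and orbispaces with Lie isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Schwede, small categories model orbispaces with finite isotropy groups. We extend this theorem to Lie groups, and more generally to $\Delta$-generated topological groups. To such a group $G$ we attach an explicit discrete monoid $M_G$, equal to $G$ when $G$ is discrete. Testing functors on $M_G$-objects yields a proper model structure on the category of small categories that is Quillen equivalent to the orbispaces of Gepner and Henriques with the chosen isotropy groups. In particular, ordinary categories model unstable global homotopy theory for all compact Lie groups. For Polish groups, local path connectedness is exactly the condition under which such an extension exists.

We also remove the strong connectivity hypothesis from Schwede's general theorem: every set of finite connected test categories of bounded diameter is allowed. Neither connectedness nor the bound can be dropped.
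\end{abstract}

\maketitle

\section*{Introduction}

An ordinary category carries more homotopical information than its classifying space shows. Thomason \cite{Th} proved that small categories model the homotopy theory of spaces. Schwede \cite{S19} then discovered that they model orbispaces, provided that a category $\Cc$ is examined through its categories of $G$-objects for all finite groups $G$. His method extends to infinite discrete groups \cite[Rk.\,2.14]{S19}. However, global homotopy theory \cite{S18} is a theory about compact Lie groups, and the orbispaces of Gepner and Henriques \cite{GH} allow topological isotropy groups. The purpose of this paper is to show that plain categories, with no topology or enrichment, also model these homotopy theories.

A Lie group cannot act continuously on an object of an ordinary category in any evident sense, so we need a substitute for $G$-objects. Let $Q=[0,1]^\mN$ be the Hilbert cube, and let $C(-,-)$ denote sets of continuous maps. For a non-discrete topological group $G$ we consider the abstract monoid
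\[ M_G\ =\ \big(C(Q,Q)\amalg\{e\}\big)\times C(Q,G)\ ,\qquad (f',g')\cdot(f,g)\ =\ (f'f,\ (g'\circ f)\cdot g)\ . \]
Here $e$ is a newly adjoined unit that acts on $Q$ as the identity. For discrete $G$ we set $M_G=G$.

Now let $\Fc$ be any set of $\Delta$-generated topological groups; this includes Lie groups, CW-groups and locally path connected metrizable groups. Our main result is Theorem \ref{thm:main}: the functors that induce weak equivalences on $M_G$-objects for all $G\in\Fc$ are the weak equivalences of a proper model structure on the category of small categories, and a chain of Quillen equivalences connects it to orbispaces with isotropy groups in $\Fc$. For finite groups this is Schwede's theorem \cite[Thms.\,3.3, 3.6]{S19}. For compact Lie groups it says that small categories model all of unstable global homotopy theory, see Corollary \ref{cor:Lie}.

The reason is an automatic continuity phenomenon. Although $M_G$ has no topology, the nerve of the category of all functors $BM_K\to BM_G$ has the homotopy type of the homotopy orbit space $\Hom(K,G)_{hG}$ of the space of \emph{continuous} homomorphisms. We prove this, compatibly with composition, in Section \ref{sec:groups}.

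One would like to allow all topological groups, but this is impossible as long as discrete groups $G$ are tested by $G$-objects. It already fails for the compact group $(\mZ/2)^\mN$, see Example \ref{eg:profinite}. Theorem \ref{thm:Polish} locates the boundary among Polish groups: for a set of Polish or discrete groups that is closed under passage to $\pi_0$ and contains the trivial group, suitable test categories exist if and only if all the groups are locally path connected.

Our second result concerns the general theorem behind Schwede's global model structure \cite[Thms.\,1.12, 2.12]{S19}. There the test categories must be strongly connected, i.e., have a morphism from any object to any other. Theorem \ref{thm:model} replaces this hypothesis by a bound on the diameter, together with a compactness condition that holds for all finite and all strongly connected categories. For a finite set of finite test categories, the comparison with simplicial presheaves is then an equivalence if and only if they are all connected. For the set of all finite connected categories, Example \ref{eg:crowns} shows that there is no model structure at all.

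We leave two questions open. We do not know whether the compactness condition is needed for infinite test categories. Nor do we have an exact criterion in the style of Theorem \ref{thm:Polish} for groups that are not Polish.

\section{Model structures from connected test categories}\label{sec:model}

In this section we construct the model structures and compare them to simplicial presheaves. The main result is Theorem \ref{thm:model}, and the technical input is the excision property of Theorem \ref{thm:excision}.

We first place these results in context. Thomason's model structure \cite{Th} was extended to categories with a group action in \cite{BMOOPY}, and refined globally by Schwede \cite{S19}. Lenz \cite{Le} combined the two directions in a model for $G$-global homotopy theory. All of these works concern discrete groups, and all use two barycentric subdivisions. The idea of subdividing more often, depending on the diameter of a test object, comes from the study of Hom complexes of graphs by Dochtermann \cite{Do} and Matsushita \cite{Ma}. Theorem \ref{thm:excision} is a categorical counterpart of the gluing results in \cite{Ma}, where the same bound $2^{k-2}$ appears. The passage from excision to a Quillen equivalence follows \cite{S19} and \cite[Sec.\,2]{Le}.

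We write $\cat$ for the category of small categories, $N$ for the nerve, $c$ for its left adjoint, and $\Sd\dashv\Ex$ for Kan's adjunction \cite{Kan}. A functor is a \emph{weak equivalence} if its nerve is one. Two functors are \emph{homotopic} if a finite zigzag of natural transformations connects them. The resulting \emph{homotopy equivalences} are weak equivalences, and they are preserved by $\Fun(-,-)$ in either variable.

The following notions are from \cite{S19}. Let $\Mc$ be a set, or a set-indexed family, of small categories. A functor $f$ is an \emph{$\Mc$-equivalence} if $\Fun(I,f)$ is a weak equivalence for all $I\in\Mc$. The simplicial category $\bO_\Mc$ has the members of $\Mc$ as objects, and $\bO_\Mc(I,J)=N\Fun(I,J)$. A \emph{module} over a simplicial category is a contravariant simplicial functor to simplicial sets. Modules carry the projective model structure, with objectwise weak equivalences and fibrations. The \emph{$\Mc$-nerve} $N_\Mc\Cc$ is the $\bO_\Mc$-module $I\mapsto N\Fun(I,\Cc)$.

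\begin{defn}
For a small category $I$, let $\pos(I)$ be the poset obtained from the preorder `there is a morphism $x\to y$' on its objects. The \emph{diameter} of $I$ is the least $d\le\infty$ such that any two elements of $\pos(I)$ are the ends of a sequence $x_0,\dots,x_d$ in which neighbors are comparable or equal. We call $I$ \emph{quasi-compact} if there is a finite set $S$ of objects such that every object maps to some object in $S$. For $k\ge2$, we call $\Mc$ \emph{$k$-admissible} if all its members are non-empty, quasi-compact, and of diameter less than $2^{k-2}$.
\end{defn}

A non-empty strongly connected category, of any cardinality, is quasi-compact of diameter $0$. So every set of such categories is $2$-admissible. A finite set of finite connected categories is $k$-admissible for large $k$; here and below, connected categories are non-empty.

\begin{con}[Cells and their attachment]\label{con:cells}
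For a finite poset $P$, let $\sd P$ be the poset of non-empty chains in $P$; then $\Sd NP=N\sd P$. For a simplicial subset $K$ of $\Delta[n]$ and $k\geq 1$ we set $K^{(k)}=c\Sd^kK$. So $K^{(1)}$ is the poset of non-degenerate simplices of $K$, and $K^{(k+1)}=\sd K^{(k)}$.

Let $K\subset L\subset\Delta[n]$ and $k\ge 2$, and write $A=K^{(k)}$ and $B=L^{(k)}$. Then $A$ is a sieve in $B$. The cosieve $Z$ that it generates consists of the chains that meet $K^{(k-1)}$, and $r(\sigma)=\sigma\cap K^{(k-1)}$ defines a right adjoint $r:Z\to A$ to the inclusion. So $A\times I\to B\times I$ is a Dwyer map for every small category $I$.

Given $g:A\times I\to C$, the pushout $D=C\cup_{A\times I}(B\times I)$ therefore has the following description \cite[Con.\,1.2]{S19}. It contains $C$ and $V=(B\setminus A)\times I$ as full subcategories, and these partition the objects. There are no morphisms from $V$ to $C$. For $x\in C$ and $(b,i)\in V$, the set $D(x,(b,i))$ equals $C(x,g(r(b),i))$ if $b\in Z$, and is empty otherwise.
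\end{con}

We call a subposet $A$ of $U$ a \emph{deformation retract} if the identity of $U$ is connected to a map with image in $A$ by a zigzag of pointwise comparable monotone self-maps of $U$, all of which fix $A$.

\begin{prop}\label{prop:collar}
Let $K\subset L\subset\Delta[n]$ and $k\ge2$. There are a subposet $U$ of $L^{(k)}$ and a function $h:L^{(k)}\to\mN$ with these properties:
\begin{enumerate}
\item[(a)] $K^{(k)}$ is a deformation retract of $U$.
\item[(b)] $h$ vanishes on $K^{(k)}$, its values on comparable elements differ by at most $1$, and $h(b)\le 2^{k-2}$ implies $b\in U$.
\end{enumerate}
Moreover, $\Delta[n]^{(k)}$ is homotopy equivalent to a point.
\end{prop}

\begin{proof}
We first recall why $\sd$ preserves deformation retracts of finite posets, compare \cite{BM}. Let $f\le g$ be monotone self-maps of $U$ that fix $A$. List the elements $u_1,\dots,u_m$ of $U$ so that every initial segment is upward closed. Let $f_i$ agree with $g$ on $u_1,\dots,u_i$ and with $f$ elsewhere. These maps are monotone and fix $A$. Since $f_{i-1}$ and $f_i$ differ at one point at most, and have comparable values there, $f_{i-1}(\sigma)\cup f_i(\sigma)$ is a chain for every chain $\sigma$. This union defines a common upper bound of $\sd f_{i-1}$ and $\sd f_i$ that fixes $\sd A$, which proves the assertion. The largest element of $\Delta[n]^{(1)}$ is a deformation retract, so the last claim of the proposition follows.

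We construct $U$ and $h$ by induction on $k$. For $k=2$ we take $U=Z$ as in Construction \ref{con:cells}; then $r\le\Id$ gives (a). We let $h$ be $0$ on $K^{(2)}$, $1$ on the rest of $Z$, and $2$ elsewhere. Every element comparable to an element of $K^{(2)}$ lies in $Z$, so (b) holds.

Given $(U,h)$ for $k$, we take $\sd U$ and the function $h'(\sigma)=\min h(\sigma)+\max h(\sigma)$ for $k+1$. Property (a) was just shown. On a chain $\tau$, the function $h$ takes one value or two consecutive values. Hence $|h'(\sigma)-h'(\tau)|\le1$ for $\sigma\subset\tau$. For the same reason, $h'(\sigma)\le2^{k-1}$ implies $\max h(\sigma)\le2^{k-2}$, and so $\sigma\in\sd U$.
\end{proof}

For $J$ not strongly connected, $\Fun(J,-)$ does not preserve pushouts along Dwyer maps \cite[Ex.\,1.6]{S19}. With enough subdivisions, however, it preserves cell attachments up to homotopy.

\begin{thm}\label{thm:excision}
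In the situation of Construction \ref{con:cells}, let $J$ be a non-empty small category of diameter less than $2^{k-2}$. Then the square
\[ \xymatrix{ N\Fun(J,A\times I)\ar[r]\ar[d] & N\Fun(J,B\times I)\ar[d]\\
N\Fun(J,C)\ar[r] & N\Fun(J,D) } \]
is a homotopy pushout of simplicial sets.
\end{thm}

\begin{proof}
Choose $U$ and $h$ as in Proposition \ref{prop:collar}. Let $D'$ be the full subcategory of $D$ on the objects of $C$ and of $(U\setminus A)\times I$. Since $h\le1$ on $Z$, we have $Z\subset U$. So the description of pushouts along Dwyer maps shows that $D'=C\cup_{A\times I}(U\times I)$. Because $[1]\times-$ preserves pushouts, the deformation of $U$ onto $A$ induces a deformation of $D'$ onto $C$. Thus $A\times I\to U\times I$ and $C\to D'$ are homotopy equivalences. It now suffices to show that
\begin{equation}\label{eq:square}
\begin{aligned}
\xymatrix{ N\Fun(J,U\times I)\ar[r]\ar[d] & N\Fun(J,B\times I)\ar[d]\\
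N\Fun(J,D')\ar[r] & N\Fun(J,D) }
\end{aligned}
\end{equation}
is a pushout, because its horizontal maps are injective.

We define $h$ on the objects of $D$ by $h=0$ on $C$ and $h(b,i)=h(b)$ on $V$. This function descends to $\pos(D)$, and its values on comparable elements differ by at most $1$. A $p$-simplex of $N\Fun(J,D)$ is a functor $[p]\times J\to D$, and $[p]\times J$ has diameter at most $2^{k-2}$. If the functor hits an object of $C$, then $h\le2^{k-2}$ on its image, so it lands in $D'$. Therefore the $p$-simplices outside $N\Fun(J,D')$ are precisely the functors $[p]\times J\to V$ that do not land in $(U\setminus A)\times I$.

This description does not involve $C$, so it also applies to the upper row of \eqref{eq:square}, where $C=A\times I$. The right vertical map is thus a bijection between the complements of the two horizontal inclusions, and \eqref{eq:square} is a pushout.
\end{proof}

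\begin{prop}\label{prop:constant}
Let $k\geq 2$, let $J$ be non-empty of diameter less than $2^{k-2}$, and let $K\subset\Delta[n]$. The inclusion of the constant functors $K^{(k)}\to\Fun(J,K^{(k)})$ is a weak equivalence.
\end{prop}

\begin{proof}
This holds if $K$ is empty. It holds if $K$ is a simplex, because then $K^{(k)}$ is homotopy equivalent to a point. In general we argue by induction on the number of non-degenerate simplices. Write $K=K'\cup_{\partial\Delta[m]}\Delta[m]$ by removing a maximal simplex. The functor $c\Sd^k$ preserves this pushout. By Theorem \ref{thm:excision}, both $N$ and $N\Fun(J,-)$ take the resulting square to a homotopy pushout. The claim holds at three corners, and hence at the fourth.
\end{proof}

The functor $\Ex^k$ preserves products and receives a natural weak equivalence $\kappa$ from the identity. So it can be applied objectwise to modules, as in \cite[Con.\,2.8]{S19}.

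\begin{thm}\label{thm:model}
Let $\Mc$ be $k$-admissible. There is a proper, cofibrantly generated model structure on $\cat$ whose weak equivalences are the $\Mc$-equivalences, and in which $f$ is a fibration if and only if $\Ex^kN\Fun(I,f)$ is a Kan fibration for all $I\in\Mc$. The functor $\Ex^k\circ N_\Mc$ is a right Quillen equivalence to the category of $\bO_\Mc$-modules.
\end{thm}

\begin{proof}
We abbreviate $\bO=\bO_\Mc$ and $R=\Ex^k\circ N_\Mc$. Morphisms from $K\times\bO(-,I)$ to $R\Cc$ correspond naturally to functors $c\Sd^kK\times I\to\Cc$. Every module is a colimit of modules of this form. So $R$ has a left adjoint $\Gamma$, with $\Gamma(K\times\bO(-,I))=c\Sd^kK\times I$.

By a \emph{cell attachment} we mean a cobase change of some $K^{(k)}\times I\to L^{(k)}\times I$, with $K\subset L\subset\Delta[n]$ and $I\in\Mc$. We need three facts.

(1) \emph{$R$ takes the pushout square of a cell attachment to an objectwise homotopy pushout.} This is Theorem \ref{thm:excision}.

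(2) \emph{$R$ preserves the colimit of a transfinite sequence of cell attachments.} Every stage is a full subcategory and a sieve in the colimit. For $J\in\Mc$, the category $[p]\times J$ is quasi-compact. A functor from it to the colimit takes the finite set $S$ into some stage, and hence lands entirely in that stage. So $N_\Mc$ preserves the colimit, and $\Ex^k$ preserves all filtered colimits.

(3) \emph{For $K\subset\Delta[n]$, the adjunction unit at $K\times\bO(-,I)$ is a weak equivalence.} Its value at $J$ is the product of the map $\kappa$ for $N\Fun(J,I)$ with the composite
\[ K\ \longrightarrow\ \Ex^k\Sd^kK\ =\ \Ex^kN(K^{(k)})\ \longrightarrow\ \Ex^kN\Fun(J,K^{(k)})\ . \]
The first map is a weak equivalence, because its composite with $\Ex^k$ of the last vertex map is $\kappa$. The second is one by Proposition \ref{prop:constant}.

The projective model structure is generated by the products of the boundary inclusions and of the horn inclusions with the modules $\bO(-,I)$. By (3), $\Gamma$ takes the generating acyclic cofibrations to $\Mc$-equivalences. By (1) and (2), all transfinite composites of cobase changes of these functors are $\Mc$-equivalences. Since $\cat$ is locally presentable, this is the hypothesis of Kan's transfer theorem \cite[Thm.\,11.3.2]{Hi}. It provides the cofibrantly generated model structure in which $R$ creates weak equivalences and fibrations.

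Right properness is inherited from simplicial sets, because $R$ preserves pullbacks. By (1) and the gluing lemma, cobase change along a cell attachment preserves $\Mc$-equivalences. By (2), the same holds for transfinite composites of cell attachments, and hence for their retracts. This proves left properness.

Finally, we consider the modules $Y$ whose unit $Y\to R\Gamma Y$ is a weak equivalence. The empty module is one of them, since the test categories are non-empty. By (1), (3) and the gluing lemma, the property is preserved by cobase change of a generating cofibration. By (2) it is preserved at limit ordinals, and it passes to retracts. So it holds for all cofibrant modules. Since $R$ creates weak equivalences, $(\Gamma,R)$ is a Quillen equivalence by \cite[Cor.\,1.3.16]{Ho}.
\end{proof}

For $k=2$ this is the model structure of \cite{S19}, including the case of infinite test categories that is outlined in \cite[Rk.\,2.14]{S19}. We now show that neither connectedness nor the bound on the diameter can be omitted.

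\begin{cor}
Let $\Mc$ be a finite set of finite categories. The $\Mc$-nerve induces an equivalence from the localization of $\cat$ at the $\Mc$-equivalences to the homotopy category of $\bO_\Mc$-modules if and only if all members of $\Mc$ are connected.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:model}. Conversely, suppose that $N_\Mc\Cc$ is weakly equivalent to the constant module with two points, and let $I\in\Mc$. Then $\pi_0\Fun(I,\Cc)$ has two elements, so $I$ is non-empty. All endofunctors of $I$ act trivially on this set, in particular the constant ones. So every functor $I\to\Cc$ is homotopic to a constant functor, and $\Cc$ has at least two components. If $I$ were disconnected, some functor $I\to \Cc$ would hit two components, and it could not be homotopic to a constant one.
\end{proof}

\begin{eg}[Crowns]\label{eg:crowns}
Let $P_n$ be the poset on $\{0,\dots,2n\}$ in which every even number lies below its odd neighbors. For $n\ge2$, identifying $0$ with $2n$ gives a poset $Z_n$ whose nerve is a $2n$-gon. Suppose that $\Mc$ contains $Z_n$ for infinitely many $n$. We claim that no model structure on $\cat$ has the $\Mc$-equivalences as its weak equivalences.

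Assume that there is one. Since $\Cc$ is a natural retract of $\Fun(Z_n,\Cc)$, all $\Mc$-equivalences are weak equivalences. Let $\partial$ be the discrete category with two objects. Factor $\partial\to\ast$ as a cofibration $\partial\to X$ followed by an $\Mc$-equivalence. Since $X$ is connected, for all large $n$ there is a functor $P_n\to X$ joining the two given objects. We fix such an $n$ with $Z_n\in\Mc$, and a fibrant replacement $j:Z_n\to Y$.

Let $w:P_{2n}\to Z_n$ wind twice around the polygon. The homotopy equivalence $P_{2n}\to\ast$ factors as an acyclic cofibration $P_{2n}\to P'$ followed by an acyclic fibration. Then $jw$ extends over $P'$, and the inclusion of the end points $\partial\to P'$ extends over $X$. The composite $P_n\to X\to P'\to Y$ identifies the end points, so it defines a functor $f:Z_n\to Y$. Since $NP'$ is weakly contractible, the loop $f$ is homotopic to the loop $jw$. Since $\Fun(Z_n,j)$ is a weak equivalence, $f$ is homotopic to $jf'$ for an endofunctor $f'$ of $Z_n$. So $f'$ has degree $2$, which is impossible for a simplicial self-map of a polygon.
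\end{eg}

\section{Topological groups versus small categories}\label{sec:groups}

In this section we attach a strongly connected small category $\Qc_G$ to every topological group $G$. Theorem \ref{thm:rigid} determines the functor categories between these categories, and Theorem \ref{thm:orbit} deduces that they form a model for the global orbit category.

Describing a classifying stack by its families over test spaces is a standard technique; in global homotopy theory it is used in \cite{GH,GM,CCL}. There, the morphisms are by definition compatible with the test spaces. Our task is different, because we forget the projection to the category of test spaces and must control \emph{all} functors.

Topological groups are assumed to be Hausdorff. A space is \emph{$\Delta$-generated} if a map out of it is continuous whenever its composite with every singular simplex is. Examples are manifolds and CW-complexes. For a compact Hausdorff space $T$, a \emph{$T$-family} of homomorphisms from $K$ to $G$ is a continuous map $\rho:T\times K\to G$ such that every $\rho(t,-)$ is a homomorphism.

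\begin{con}[Orbit category]\label{con:Orb}
Let $\Hc_n(K,G)$ be the following groupoid. Its objects are the $\Delta^n$-families from $K$ to $G$. A morphism $\rho\to\rho'$ is a continuous map $g:\Delta^n\to G$ such that $\rho'(t,x)=g(t)\rho(t,x)g(t)^{-1}$. Composition functors $\Hc_n(G,L)\times\Hc_n(K,G)\to\Hc_n(K,L)$ are given on objects, and on morphisms $l:\sigma\to\sigma'$ and $g:\rho\to\rho'$, by
\[ (\sigma\circ\rho)(t,x)\ =\ \sigma(t,\rho(t,x))\qquad\text{and}\qquad (l\circ g)(t)\ =\ l(t)\,\sigma(t,g(t))\ . \]
For a set $\Fc$ of topological groups, we obtain a simplicial category $\Orb_\Fc$ with object set $\Fc$, where $\Orb_\Fc(K,G)$ is the diagonal of the bisimplicial set $[n]\mapsto N\Hc_n(K,G)$. An \emph{$\Fc$-orbispace} is a module over $\Orb_\Fc$.

For compactly generated $K$, and in particular for $\Delta$-generated $K$, this bisimplicial set is the levelwise singular complex of the bar construction $[p]\mapsto\Hom(K,G)\times G^p$ for the conjugation action. So $\Orb_\Fc$ is the simplicial form of the orbit category of Gepner and Henriques \cite[Sec.\,4.1]{GH}, whose mapping spaces are the homotopy orbit spaces $\Hom(K,G)_{hG}$. For discrete groups, $\Orb_\Fc(K,G)=N\Fun(BK,BG)$.
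\end{con}

\begin{con}[The categories $\Qc_G$]
The objects of the category $\Qc$ are the powers $Q^n$ of the Hilbert cube for $n\ge0$; we write $\ast=Q^0$. The morphisms are all continuous maps, which we call \emph{ordinary} morphisms, and in addition a new \emph{formal identity} $e_U$ for every object $U$. Ordinary morphisms compose as usual, and the $e_U$ are the identities of $\Qc$. So a composite is ordinary as soon as one factor is, and the formal identities are the only isomorphisms.

When we use $e_U$ as a map, we mean the identity of $U$. We view a point $u\in U$ as an ordinary morphism $\ast\to U$. The identifications $Q^m\times Q^n=Q^{m+n}$ make $\Qc$ strict monoidal; here $f\times f'$ is a formal identity if both factors are, and is the ordinary product map otherwise.

For a topological group $G$, the category $\Qc_G$ has the same objects as $\Qc$. A morphism $U\to V$ is a pair $(f,g)$ with $f\in\Qc(U,V)$ and $g\in C(U,G)$, and
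\[ (f',g')\circ(f,g)\ =\ (f'f,\ (g'\circ f)\cdot g)\ . \]
We call $(f,g)$ ordinary if $f$ is. The isomorphisms of $\Qc_G$ are the pairs $(e_U,g)$. In particular, the automorphism group of $\ast$ is the abstract group underlying $G$.
\end{con}

The next proposition is the source of all continuity statements. It is in the spirit of the results of \cite{EJ} on the topology of the monoid $C(Q,Q)$, but we do not use these.

\begin{prop}\label{prop:continuity}
Let $\phi$ be any functor from $\Qc$ to the category of compact metric spaces and continuous maps. For every object $U$ of $\Qc$, the map
\[ \phi(\ast)\times U\ \longrightarrow\ \phi(U)\ ,\qquad (v,u)\ \longmapsto\ \phi(u)(v) \]
is continuous.
\end{prop}

\begin{proof}
We may assume that $U\ne\ast$. The space $X=C(\phi(\ast),\phi(U))$ is separable in the supremum metric. We must show that the map $a:U\to X$ with $a(u)=\phi(u)$ is continuous. Functoriality says that
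\[ a(f(u))\ =\ \phi(f)\circ a(u) \]
for all continuous $f:U\to U$.

The graph of $a$ is an uncountable subset of the separable metric space $U\times X$, so it has a point that is not isolated. Hence there are a point $y\in U$ and pairwise distinct points $y_n\ne y$ with $y_n\to y$ and $a(y_n)\to a(y)$.

Now let $z_n\to z$ be any convergent sequence in $U$. The assignment $y_n\mapsto z_n$, $y\mapsto z$ is a continuous map on a closed subset of $U$. Tietze's theorem, applied to each coordinate, extends it to a continuous map $f:U\to U$. Since $\phi(f)$ is uniformly continuous, $a(z_n)=\phi(f)\circ a(y_n)$ converges to $\phi(f)\circ a(y)=a(z)$.
\end{proof}

\begin{con}[Functors from families]\label{con:P}
Let $\Pc(K,G)$ be the following category. Its objects are pairs $(V,\rho)$ of an object $V$ of $\Qc$ and a $V$-family $\rho$ from $K$ to $G$. A morphism $(V,\rho)\to(V',\rho')$ is a morphism $(t,g):V\to V'$ of $\Qc_G$ such that
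\[ \rho'(t(v),x)\cdot g(v)\ =\ g(v)\cdot\rho(v,x) \]
for all $v\in V$ and $x\in K$. Letting $x$ act on $V$ by $(e_V,\rho(-,x))$ identifies $\Pc(K,G)$ with a full subcategory of the category of $K$-objects in $\Qc_G$, with $K$ regarded as an abstract group.

We define a functor
\[ E\ :\ \Pc(K,G)\ \longrightarrow\ \Fun(\Qc_K,\Qc_G)\ . \]
The functor $E(V,\rho)$ sends $U$ to $V\times U$, and it sends a morphism $(f,k)$ to
\[ \big(e_V\times f,\ (v,u)\mapsto\rho(v,k(u))\big)\ . \]
The component of $E(t,g)$ at $U$ is $(t\times e_U,\ (v,u)\mapsto g(v))$. Its naturality is the defining relation for $(t,g)$.

Restriction to the automorphism group of $\ast$ recovers $(V,\rho)$ from $E(V,\rho)$, and $(t,g)$ from $E(t,g)$. So $E$ is injective on objects and morphisms. The images are closed under composition of functors and horizontal composition of natural transformations. Explicitly, for $(s,l):(W,\sigma)\to(W',\sigma')$ in $\Pc(G,L)$ and $(t,g):(V,\rho)\to(V',\rho')$ in $\Pc(K,G)$, these composites are the images of
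\begin{equation}\label{eq:compose}
\begin{aligned}
(W,\sigma)\circ(V,\rho)\ &=\ \big(W\times V,\ (w,v,x)\mapsto\sigma(w,\rho(v,x))\big)\ ,\\
(s,l)\circ(t,g)\ &=\ \big(s\times t,\ (w,v)\mapsto l(w)\,\sigma(w,g(v))\big)\ .
\end{aligned}
\end{equation}
Also, $E(\ast,\Id)$ is the identity functor. So the categories $\Pc(K,G)$ form a strict $2$-category, and $E$ is a strict $2$-functor.
\end{con}

\begin{thm}\label{thm:rigid}
Let $K$ and $G$ be topological groups, with $K$ $\Delta$-generated. Then $E:\Pc(K,G)\to\Fun(\Qc_K,\Qc_G)$ is a homotopy equivalence of categories.
\end{thm}

\begin{proof}
Let $F:\Qc_K\to\Qc_G$ be any functor, and put $V=F(\ast)$. Since $F$ preserves isomorphisms, we can write
\[ F(e_U,k)\ =\ (e_{F(U)},\rho_U(k))\qquad\text{and}\qquad F(f,1)\ =\ (\phi_f,c_f)\ . \]
The first formula is the reason for adjoining formal identities. We set $\rho(v,x)=\rho_\ast(x)(v)$ for $v\in V$ and $x\in K$. We will use the relation
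\begin{equation}\label{eq:point}
(f,k)\circ(u,1)\ =\ (f(u),1)\circ(e_\ast,k(u))
\end{equation}
in $\Qc_K$, valid for all $(f,k):U\to U'$ and $u\in U$.

\emph{Step 1: the maps $(v,u)\mapsto\phi_u(v)$ and $(v,u)\mapsto c_u(v)$ are continuous on $V\times U$.} For the first map this is Proposition \ref{prop:continuity}, applied to the functor $f\mapsto\phi_f$. Let $p:U\to\ast$ and $i:\ast\to\ast$ be the ordinary morphisms. Then $p\circ u=i$ for all $u\in U$. Applying $F$ gives
\[ c_u(v)\ =\ c_p(\phi_u(v))^{-1}\cdot c_i(v)\ , \]
so the second map is continuous as well.

\emph{Step 2: $\rho$ is continuous.} Let $k:Q\to K$ be continuous. We apply $F$ to \eqref{eq:point} with $f=e_Q$ and obtain
\[ \rho(v,k(u))\ =\ c_u(v)^{-1}\cdot\rho_Q(k)(\phi_u(v))\cdot c_u(v)\ . \]
By Step 1, this is continuous in $(v,u)$. So the composite of $\rho_\ast:K\to C(V,G)$ with $k$ is continuous for the compact-open topology. Every simplex is a retract of $Q$, and $K$ is $\Delta$-generated, so $\rho_\ast$ is continuous. Since $V$ is compact Hausdorff, $\rho:V\times K\to G$ is continuous.

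Thus restriction to the automorphism group of $\ast$ defines a functor
\[ R\ :\ \Fun(\Qc_K,\Qc_G)\ \longrightarrow\ \Pc(K,G)\ ,\qquad R(F)=(V,\rho)\ , \]
and $RE$ is the identity.

\emph{Step 3: there is a natural transformation $ER\Rightarrow\Id$.} We write $F^\sharp=ER(F)$. By Step 1, the pair of maps $(v,u)\mapsto\phi_u(v)$ and $(v,u)\mapsto c_u(v)$ defines an ordinary morphism
\[ \eta_U\ :\ F^\sharp(U)=V\times U\ \longrightarrow\ F(U)\ . \]
We write $\alpha\approx\beta$ if two parallel morphisms of $\Qc_G$ have the same underlying pair of continuous maps. This relation is compatible with composition, and $\eta_U\circ F^\sharp(u,1)\approx F(u,1)$ by definition. Moreover, two ordinary morphisms out of $V\times U$ are equal if their composites with $F^\sharp(u,1)=(e_V\times u,1)$ are related by $\approx$ for all $u\in U$.

The functors $F$ and $F^\sharp$ agree on the automorphisms of $\ast$. So \eqref{eq:point} gives
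\begin{align*}
F(f,k)\circ\eta_U\circ F^\sharp(u,1)\ &\approx\ F(f(u),1)\circ F(e_\ast,k(u))\\
&\approx\ \eta_{U'}\circ F^\sharp(f(u),1)\circ F^\sharp(e_\ast,k(u))\\
&=\ \eta_{U'}\circ F^\sharp(f,k)\circ F^\sharp(u,1)\ .
\end{align*}
The morphisms $F(f,k)\circ\eta_U$ and $\eta_{U'}\circ F^\sharp(f,k)$ are ordinary, and hence equal. So $\eta:F^\sharp\Rightarrow F$ is natural.

Finally, let $\tau:F\Rightarrow F'$ be a natural transformation, and put $\tau^\sharp=ER(\tau)$. Then $\tau^\sharp_\ast=\tau_\ast$, and so
\[ \tau_U\circ\eta_U\circ F^\sharp(u,1)\ \approx\ F'(u,1)\circ\tau_\ast\ \approx\ \eta'_U\circ (F')^\sharp(u,1)\circ\tau^\sharp_\ast\ =\ \eta'_U\circ\tau^\sharp_U\circ F^\sharp(u,1)\ . \]
Hence $\tau\circ\eta=\eta'\circ\tau^\sharp$, i.e., $\eta$ is also natural in $F$.
\end{proof}

A simplicial functor is a \emph{Dwyer--Kan equivalence} if it is a weak equivalence on all morphism simplicial sets and essentially surjective on homotopy categories.

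\begin{thm}\label{thm:orbit}
Let $\Fc$ be a set of $\Delta$-generated topological groups, and let $\Mc$ be the family $(\Qc_G)_{G\in\Fc}$. There is a chain of Dwyer--Kan equivalences between $\Orb_\Fc$ and $\bO_\Mc$ that matches $G$ with $\Qc_G$.
\end{thm}

\begin{proof}
Let $\Pc_n(K,G)$ be the category of triples $(V,\rho,a)$, with $(V,\rho)$ in $\Pc(K,G)$ and $a:\Delta^n\to V$ continuous. Its morphisms are the morphisms $(t,g)$ of $\Pc(K,G)$ with $t\circ a=a'$. We compose by the formulas \eqref{eq:compose}, pairing simplices in $W$ and $V$ to a simplex in $W\times V$. This defines a simplicial object in $2$-categories with object set $\Fc$. Let $\mathbf P$ be the simplicial category with $\mathbf P(K,G)$ the diagonal of $[n]\mapsto N\Pc_n(K,G)$.

Forgetting $a$ defines functors $\Pc_n(K,G)\to\Pc(K,G)$. Pulling back along $a$ defines functors
\[ q:\Pc_n(K,G)\to\Hc_n(K,G)\ ,\qquad q(V,\rho,a)=\rho\circ(a\times K)\ ,\quad q(t,g)=g\circ a\ . \]
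Both are natural in $[n]$ and compatible with composition, by \eqref{eq:compose} and Construction \ref{con:Orb}. So we obtain simplicial functors
\[ \Orb_\Fc\ \xleftarrow{\ q\ }\ \mathbf P\ \longrightarrow\ N\Pc\ \xrightarrow{\ NE\ }\ \bO_\Mc \]
that are bijective on objects. The last one is a Dwyer--Kan equivalence by Theorem \ref{thm:rigid}. For the other two we use that a levelwise weak equivalence of bisimplicial sets induces a weak equivalence on diagonals.

For fixed $p$, the simplicial set $[n]\mapsto N_p\Pc_n(K,G)$ is the disjoint union, over all $p$-simplices $(V_0,\rho_0)\to\dots\to(V_p,\rho_p)$ of $N\Pc(K,G)$, of the singular complexes of the spaces $V_0$. These are contractible, so the middle functor is a Dwyer--Kan equivalence.

For fixed $n$, we show that $q$ is a homotopy equivalence of categories. Choose continuous maps $j:\Delta^n\to Q$ and $r:Q\to\Delta^n$ with $rj=\Id$. Define $s:\Hc_n(K,G)\to\Pc_n(K,G)$ by
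\[ s(\rho)\ =\ (Q,\ \rho\circ(r\times K),\ j)\qquad\text{and}\qquad s(g)\ =\ (e_Q,\ g\circ r)\ . \]
Then $qs$ is the identity. The ordinary morphisms $(ar,1):sq(V,\rho,a)\to(V,\rho,a)$ form a natural transformation $sq\Rightarrow\Id$. Indeed, both composites in the naturality square for $(t,g)$ are the ordinary morphism $(a'r,\ gar)$.
\end{proof}

\section{Orbispaces, Lie groups, and Polish groups}\label{sec:orbi}

We now combine the two previous sections. We first replace $\Qc_G$ by a monoid and prove the main theorem. Then we specialize to compact Lie groups, and finally we show how far the hypothesis on the groups is necessary.

\begin{defn}
For a non-discrete topological group $G$, let $M_G$ be the endomorphism monoid of $Q$ in $\Qc_G$. For a discrete group, let $M_G=G$. We write $M_G\Cc=\Fun(BM_G,\Cc)$ for the category of $M_G$-objects in $\Cc$.

Given a set $\Fc$ of topological groups, a functor $\Phi:\Cc\to\mathcal D$ is an \emph{$\Fc$-global equivalence} if $M_G\Phi:M_G\Cc\to M_G\mathcal D$ is a weak equivalence for all $G\in\Fc$. It is an \emph{$\Fc$-global fibration} if all $M_G\Phi$ are fibrations in Thomason's model structure, i.e., if all $\Ex^2N(M_G\Phi)$ are Kan fibrations.
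\end{defn}

\begin{prop}\label{prop:monoid}
The categories $BM_G$ and $\Qc_G$ are homotopy equivalent.
\end{prop}

\begin{proof}
If $G$ is discrete, then $\Qc_G=\Qc\times BG$. The ordinary morphisms $U\to\ast$ form a natural transformation from the identity of $\Qc$ to a constant functor, and the claim follows.

Otherwise we choose homeomorphisms $\theta_U:Q\to Q\times U$, and we let $p_U:Q\to U$ be the second component of $\theta_U$. We define a functor $T:\Qc_G\to BM_G$ on a morphism $(f,g):U\to V$ by
\[ T(f,g)\ =\ \big(\theta_V^{-1}\circ(e_Q\times f)\circ\theta_U,\ g\circ p_U\big)\ , \]
where the first entry is read as $e_Q$ if $f$ is a formal identity. Let $\iota$ be the inclusion of the full subcategory $BM_G$. The ordinary morphisms $(p_U,1)$ form a natural transformation $\iota T\Rightarrow\Id$, and it restricts to a natural transformation $T\iota\Rightarrow\Id$.
\end{proof}

\begin{thm}\label{thm:main}
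Let $\Fc$ be a set of $\Delta$-generated topological groups. The $\Fc$-global equivalences and $\Fc$-global fibrations belong to a proper, cofibrantly generated model structure on $\cat$. A chain of Quillen equivalences connects it to the category of $\Fc$-orbispaces. The orbispace corresponding to a category $\Cc$ has the weak homotopy type of $N(M_G\Cc)$ at $G$, and $BM_G$ corresponds to the represented orbispace $\Orb_\Fc(-,G)$.
\end{thm}

\begin{proof}
The family $\Mc=(BM_G)_{G\in\Fc}$ is $2$-admissible. So Theorem \ref{thm:model} provides the model structure and a Quillen equivalence to $\bO_\Mc$-modules. Put $\Mc'=(\Qc_G)_{G\in\Fc}$. By Proposition \ref{prop:monoid}, the two full inclusions
\[ \bO_\Mc\ \longrightarrow\ \bO_{\Mc\amalg\Mc'}\ \longleftarrow\ \bO_{\Mc'} \]
are Dwyer--Kan equivalences. Theorem \ref{thm:orbit} continues this chain to $\Orb_\Fc$.

Restriction along a Dwyer--Kan equivalence of small simplicial categories is a right Quillen equivalence of module categories, see \cite{DK} or \cite[Prop.\,A.3.3.8]{Lu}. It preserves the values of modules, and it preserves represented modules up to weak equivalence. Since $(N_\Mc\Cc)(BM_G)=N(M_G\Cc)$ and $N_\Mc(BM_G)=\bO_\Mc(-,BM_G)$, the last two claims follow.
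\end{proof}

\begin{cor}\label{cor:Lie}
Let $\Fc$ be a set of representatives for the isomorphism classes of compact Lie groups. The $\Fc$-global model structure on $\cat$ is connected by chains of Quillen equivalences to the orbispaces of \cite{GH} with compact Lie isotropy groups, and to orthogonal spaces with the global model structure of \cite{S18}. The identity of $\cat$ is a right Quillen functor from it to the global model structure of \cite{S19}.
\end{cor}

\begin{proof}
We use the topological orbit category in the form of \cite[Sec.\,2.1]{Ko}, with mapping spaces the realizations of $[p]\mapsto\Hom(K,G)\times G^p$. These simplicial spaces are proper, because Lie groups are well-pointed. So evaluation of singular simplices is a weak equivalence from the geometric realization of $\Orb_\Fc$ to this topological category. The module categories are then Quillen equivalent, by \cite[Thm.\,6.5]{SS} and \cite[Lemma A.6]{GH}. The comparison with orthogonal spaces is the combination of \cite[Cor.\,3.13]{Ko} and \cite{S20}. The last claim holds because $M_G=G$ for finite groups.
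\end{proof}

Neither a finite category nor a groupoid could play the role of $BM_{U(1)}$. Indeed, the endomorphism space of $U(1)$ in the orbit category is weakly equivalent to $\mZ\times\mathbb{C}P^\infty$, which has infinitely many components and is not aspherical.

It remains to discuss the hypothesis on the groups. To make clear that the obstruction does not depend on our choice of monoids, we allow arbitrary test categories.

\begin{defn}
A set $\Fc$ of topological groups is \emph{realizable} if there is a family $\Mc=(J_G)_{G\in\Fc}$ of small categories, with $J_G=BG$ for all discrete $G$, and a chain of Dwyer--Kan equivalences between $\Orb_\Fc$ and $\bO_\Mc$ that matches $G$ with $J_G$ in the homotopy categories.
\end{defn}

The proof of Theorem \ref{thm:main} shows that every set of $\Delta$-generated groups is realizable.

\begin{prop}\label{prop:obstruction}
Let $\Fc$ be realizable and contain the trivial group $1$. Let $K,G\in\Fc$, with $G$ discrete. Then every homomorphism $\beta:K\to G$ that is constant on path components is continuous.
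\end{prop}

\begin{proof}
In a simplicial category $\mathbf C$ with objects $1$, $K$ and $G$, composition defines a map
\begin{equation}\label{eq:points}
\pi_0\,\mathbf C(K,G)\ \longrightarrow\ [\,\mathbf C(1,K),\ \mathbf C(1,G)\,]
\end{equation}
to the morphisms in the homotopy category of simplicial sets. Its surjectivity is invariant under Dwyer--Kan equivalences. For $\bO_\Mc$ it is the map $\pi_0N\Fun(J_K,BG)\to[NJ_K,NBG]$. This is bijective, because $N\Fun(J_K,BG)$ is the simplicial set of maps from $NJ_K$ to the Kan complex $NBG$. So \eqref{eq:points} is surjective for $\Orb_\Fc$.

The simplicial set $\Orb_\Fc(1,K)$ is the diagonal of $[n]\mapsto NB(C(\Delta^n,K))$. Since $\beta$ is constant on path components, it induces a map from this diagonal to $NBG=\Orb_\Fc(1,G)$. By surjectivity, this map is homotopic to the one induced by a continuous homomorphism $\alpha:K\to G$. We restrict to the nerve of the abstract group $K=C(\Delta^0,K)$ and pass to fundamental groups. This shows that $\beta$ is conjugate to $\alpha$, and hence continuous.
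\end{proof}

\begin{eg}\label{eg:profinite}
The compact group $K=(\mZ/2)^\mN$ is totally disconnected. It has uncountably many homomorphisms to $\mZ/2$, but only countably many continuous ones. So no set containing $1$, $\mZ/2$ and $K$ is realizable. In particular, Corollary \ref{cor:Lie} has no analog for all compact metrizable groups.
\end{eg}

\begin{thm}\label{thm:Polish}
Let $\Fc$ be a set of topological groups, each of which is Polish or discrete. Suppose that $\Fc$ contains the trivial group, and that for every $K\in\Fc$ it contains a copy of the discrete group $\pi_0(K)$ of path components. Then $\Fc$ is realizable if and only if all its members are locally path connected. In that case, Theorem \ref{thm:main} applies to $\Fc$.
\end{thm}

\begin{proof}
In a locally path connected metrizable space, every convergent sequence $x_n\to x$ has a subsequence of the form $\gamma(1/m)$ for a path $\gamma$ with $\gamma(0)=x$. So a map that is continuous on all paths is sequentially continuous, and hence continuous. Such a space is therefore $\Delta$-generated. This proves sufficiency and the last claim.

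Conversely, let $\Fc$ be realizable and let $K\in\Fc$ be Polish. By Proposition \ref{prop:obstruction}, the projection $K\to\pi_0(K)$ is continuous. So the path component $K^0$ of the identity is an open subgroup, and hence Polish. The paths in $K^0$ that start at the identity form a Polish group in the compact-open topology. Evaluation at the end point is a continuous surjective homomorphism from this group to $K^0$. By the open mapping theorem for Polish groups \cite[Thm.\,1.2.6]{BK}, it is open.

Now let $W\subset K^0$ be an open neighborhood of the identity. The paths contained in $W$ form an open set, and its image is the path component of the identity in $W$. So this path component is open, and $K$ is locally path connected.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} J.\,A. Barmak, E.\,G. Minian, \emph{Strong homotopy types, nerves and collapses}. Discrete Comput. Geom. 47 (2012), 301--328.

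\bibitem{BK} H. Becker, A.\,S. Kechris, \emph{The descriptive set theory of Polish group actions}. London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996.

\bibitem{BMOOPY} A.\,M. Bohmann, K. Mazur, A. Osorno, V. Ozornova, K. Ponto, C. Yarnall, \emph{A model structure on $G\mathcal{C}at$}. Contemp. Math. 641 (2015), 123--134.

\bibitem{CCL} A. Clough, B. Cnossen, S. Linskens, \emph{Global spaces and the homotopy theory of stacks}. arXiv:2407.06877.

\bibitem{Do} A. Dochtermann, \emph{The universality of Hom complexes}. arXiv:math/0702471.

\bibitem{DK} W.\,G. Dwyer, D.\,M. Kan, \emph{Equivalences between homotopy theories of diagrams}. In: Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud. 113 (1987), 180--205.

\bibitem{EJ} L. Elliott, J. Jonu\v{s}as, Z. Mesyan, J.\,D. Mitchell, M. Morayne, Y. P\'eresse, \emph{Automatic continuity, unique Polish topologies, and Zariski topologies on monoids and clones}. arXiv:1912.07029.

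\bibitem{GH} D. Gepner, A. Henriques, \emph{Homotopy theory of orbispaces}. arXiv:math/0701916.

\bibitem{GM} D. Gepner, L. Meier, \emph{On equivariant topological modular forms}. arXiv:2004.10254.

\bibitem{Hi} P.\,S. Hirschhorn, \emph{Model categories and their localizations}. Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{Ho} M. Hovey, \emph{Model categories}. Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{Kan} D.\,M. Kan, \emph{On c.s.s. complexes}. Amer. J. Math. 79 (1957), 449--476.

\bibitem{Ko} A. K\"orschgen, \emph{A comparison of two models of orbispaces}. Homology Homotopy Appl. 20 (2018), 329--358.

\bibitem{Le} T. Lenz, \emph{Categorical models of unstable $G$-global homotopy theory}. arXiv:2109.02067.

\bibitem{Lu} J. Lurie, \emph{Higher topos theory}. Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{Ma} T. Matsushita, \emph{Box complexes and homotopy theory of graphs}. arXiv:1605.06222.

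\bibitem{S18} S. Schwede, \emph{Global homotopy theory}. New Math. Monogr. 34, Cambridge University Press, 2018.

\bibitem{S19} S. Schwede, \emph{Categories and orbispaces}. Algebr. Geom. Topol. 19 (2019), 3171--3215; arXiv:1810.06632.

\bibitem{S20} S. Schwede, \emph{Orbispaces, orthogonal spaces, and the universal compact Lie group}. arXiv:1711.06019.

\bibitem{SS} S. Schwede, B. Shipley, \emph{Equivalences of monoidal model categories}. Algebr. Geom. Topol. 3 (2003), 287--334.

\bibitem{Th} R.\,W. Thomason, \emph{Cat as a closed model category}. Cahiers Topologie G\'eom. Diff\'erentielle 21 (1980), 305--324.

\end{thebibliography}

\end{document}
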